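# Rigidity, blow-up and growth of disturbances in higher time-derivative theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fate of localised initial profiles in the integrable higher time-derivative theories obtained by exchanging space and time in the Korteweg-de Vries (KdV) and modified KdV equations. Conservation laws had suggested a break-up into two solitons in the first theory, and into any number of solitons with finite oscillations in the second. We prove that no break-up takes place in either. In the KdV theory, exponentially localised data have a global smooth solution only if they are exact $N$-soliton data. All other such data, including the Gaussian for every value of the dispersion parameter, have a finite lifespan. In the modified theory, only exactly reflectionless data stay bounded. The Gaussian profile exists there for all times, but at every point its root mean square amplitude grows at the precise rate $t^{1/2}(\log t)^{-1/4}$.

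## 1 Introduction

A localised profile propagated by the KdV equation separates into solitons and radiation [1], and a few conservation laws give good estimates for the number and heights of these solitons [2]. Our aim is to decide whether anything similar happens in integrable higher time-derivative theories (HTDT).

The Hamiltonians of HTDT are unbounded from below, and their ghosts are called benign when the classical motion exists for all times; see [3] for a recent review. Smilga [4] proposed constructing field theories of this kind by exchanging space and time in integrable equations. For the KdV equation ($n=3$) and the modified KdV equation ($n=4$) this gives
$$u_x+u^{n-2}u_t+\sigma^{-2}u_{ttt}=0,\qquad \sigma>0.\tag{1.1}$$
Damour and Smilga [5] pointed out singular solutions for $n=3$ and argued that the ghosts are benign for $n=4$; see also [6].

Fring, Taira and Turner [7] adapted the method of [2] to (1.1) with the data
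$$u(x,0)=e^{-x^2},\qquad u_t(x,0)=u_{tt}(x,0)=0.\tag{1.2}$$
For $n=3$ they predicted a window in $\sigma$ that permits a decay into two solitons, and found numerically that singularities can interrupt it. For $n=4$ they predicted that any number of solitons may form, and inferred that the resulting oscillations do not grow to infinity.

The closest rigorous results are the following. Domrin showed that local holomorphic solutions of such equations continue meromorphically in the variable that here is time [8], and that real-analytic solutions of the focusing nonlinear Schrödinger equation continue without real singularities [9]. Pokhozhaev [10] gave sufficient conditions for blow-up in KdV boundary value problems. Sakhnovich [11] used the evolution of Weyl functions to exclude bounded quarter-plane solutions for special data. Scattering theory for the second half of the Lax pair goes back to Sabatier [12] and Fokas [13].

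Here we replace the predictions of [7] by three theorems.

1. For $n=3$, the $N$-soliton solutions are the only global smooth solutions with exponentially localised data. Nothing is assumed about the solution at infinity.
2. For $n=4$, every bounded global solution with such data is reflectionless.
3. For $n=4$, the data (1.2) have a unique global solution, and at every point $x$ the integral $\int_0^t u(x,t')^2\,dt'$ is comparable to $t^2/\sqrt{\log t}$.

The existence statement in the third result is the expected analogue of [9]. What is new there is the two-sided growth law.

Section 2 introduces spectral data for the initial profiles and derives a rigidity criterion common to both theories. Section 3 treats the KdV system and section 4 the modified KdV system. Section 5 contains our conclusions.

## 2 Spectral data of initial value disturbances

We take $\sigma^{2/3}t$ as the new time variable, and put $q=\sigma^{2/3}u/6$ for $n=3$ and $q=\sigma^{1/3}u/\sqrt6$ for $n=4$. The Cauchy problem becomes
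$$q_x+6q^{n-2}q_t+q_{ttt}=0,\qquad \partial_t^jq(x,0)=f_j(x),\quad j=0,1,2.\tag{2.1}$$
Solutions are real and smooth up to $t=0$, and *global* means defined on $\mathbb R\times[0,\infty)$. The data are *localised* if $|f_j|+|f_j'|\le Ce^{-\eta|x|}$ for some $\eta>0$. The letters $c,C$ denote positive constants that may change from line to line.

Equation (2.1) is the compatibility condition of [14]
$$\Psi_t=U\Psi,\qquad \Psi_x=V\Psi.\tag{2.2}$$
For $n=3$ we have $\Psi=(\psi,\psi_t)^T$ and
$$U=\begin{pmatrix}0&1\\-k^2-q&0\end{pmatrix},\qquad V=\begin{pmatrix}q_t&4k^2-2q\\ q_{tt}-(4k^2-2q)(k^2+q)&-q_t\end{pmatrix}.$$
For $n=4$,
$$U=\begin{pmatrix}-ik&q\\-q&ik\end{pmatrix},\qquad V=\begin{pmatrix}-4ik^3+2ikq^2&4k^2q+2ikq_t-q_{tt}-2q^3\\-4k^2q+2ikq_t+q_{tt}+2q^3&4ik^3-2ikq^2\end{pmatrix}.$$
A solution of both equations (2.2) is called *joint*. For $q=0$ there are the joint solutions $e^{i\theta}\mathbf e$ and $e^{-i\theta}\tilde{\mathbf e}$, with $\theta=kt+4k^3x$. Here $\mathbf e=(1,ik)^T$, $\tilde{\mathbf e}=(1,-ik)^T$ for $n=3$, and $\mathbf e=(0,1)^T$, $\tilde{\mathbf e}=(1,0)^T$ for $n=4$.

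We call $q$ *reflectionless* if there is a joint solution $e^{i\theta}P$ with $P\not\equiv0$ polynomial in $k$. This is the usual description of finite dressings of the vacuum. For $n=4$ these are the multi-solitons and multi-breathers, together with their multiple-pole limits.

### 2.1 Jost solutions on the initial line

At $t=0$ the matrix $V$ depends only on the data.

**Lemma 1.** *For localised data, the $x$-equation at $t=0$ has solutions $\Psi^\pm=e^{4ik^3x}Z^\pm$ with the following properties.*

*(a) $Z^\pm$ is holomorphic in $k$ for $\pm\operatorname{Im}k^3>-\eta/8$, and tends to $\mathbf e$ as $x\to\pm\infty$, locally uniformly in $k$.*

*(b) $Z^\pm=(1+O(1/k))\mathbf e+O(1/k)\tilde{\mathbf e}$ as $k\to\infty$ with $\pm\operatorname{Im}k^3\ge0$.*

*(c) If $\pm\operatorname{Im}k^3>0$, the direction of any solution not proportional to $\Psi^\pm$ tends to that of $\tilde{\mathbf e}$ as $x\to\pm\infty$.*

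*Proof.* Let $V_0$ be the value of $V$ for $q=0$. The Volterra equation
$$Z^+(x)=\mathbf e-\int_x^\infty e^{(V_0-4ik^3)(x-s)}(V-V_0)Z^+(s)\,ds$$
has a propagator bounded by $C(1+s-x)\max(1,e^{-8(s-x)\operatorname{Im}k^3})$, locally uniformly in $k$. This gives (a) for $Z^+$, and $Z^-$ is analogous. Part (c) is Levinson's theorem [15].

For (b) put $\varepsilon=e^{-\eta|x|}$. In the basis $(\mathbf e,\tilde{\mathbf e})$, both $V-V_0$ and $V_x$ are $O(k^2\varepsilon)$. Direct computation gives $\det V=16k^6+O(k^2\varepsilon)$. Hence $V$ has eigenvalues $\pm4ik^3+O(\varepsilon/k)$ and is diagonalised by a matrix $T$ with $T-1$ and $T_x$ of order $\varepsilon/k$. The system for $T^{-1}\Psi$ differs from the free one by a term of $L^1$ norm $O(1/k)$. Its Volterra propagator is bounded when $\pm\operatorname{Im}k^3\ge0$, and (b) follows. ∎

The central object is
$$b(k)=\det(\Psi^+,\Psi^-).$$
It is independent of $x$ and holomorphic on the set $|\operatorname{Im}k^3|<\eta/8$. This set is star-shaped and contains the six rays $k^3\in\mathbb R$.

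### 2.2 A criterion for rigidity

In this subsection $q$ is a global solution with localised data, and
$$\sup_x\int_0^\infty q^2\,dt<\infty\quad(n=3),\qquad\qquad \sup_{x,t}|q|<\infty\quad(n=4).\tag{2.3}$$

**Lemma 2.** *There is $k_1$ such that the following holds for $\operatorname{Im}k\ge k_1$. For each $x$, the solutions of the $t$-equation that decay as $t\to\infty$ form a line, and they obey*
$$|\Psi(t)|\le C|k|^2e^{-(\operatorname{Im}k-C)t}|\Psi(0)|.\tag{2.4}$$
*At $t=0$ this line is holomorphic in $k$, and it avoids a neighbourhood of the direction of $\tilde{\mathbf e}$ that does not depend on $x$. A joint solution that decays for one $x$ decays for all $x$.*

*Proof.* For a solution $\Phi$ of the $t$-equation put $\nu=\Phi_2/\Phi_1+ik$ if $n=3$, and $\nu=\Phi_2/\Phi_1$ if $n=4$. Then
$$\nu_t=2ik\nu-q-q^{n-3}\nu^2,\qquad \partial_t\log\Phi_1=-ik+q^{n-3}\nu .$$
Let $k_1$ be large. By Duhamel's formula and (2.3), $|\nu(0)|\le\frac12$ implies $|\nu|\le1$ for all $t\ge 0$. Thus every solution starting near the direction of $\tilde{\mathbf e}$ satisfies
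$$|\Phi_1(s)|\ge e^{(\operatorname{Im}k-C)(s-t)}|\Phi_1(t)|,\qquad s\ge t.$$
A second solution with $\det(\Phi,\Psi)=1$ has the form $\Psi=\beta\Phi+(0,1/\Phi_1)^T$, where $\beta_t=U_{12}\Phi_1^{-2}$. It decays exactly when $\beta(\infty)=0$. Taking $\Phi(0)=\tilde{\mathbf e}$ gives (2.4) and the holomorphy.

For the last claim, take $\Phi$ and $\Psi$ joint, with $\Phi(x_1,0)=\tilde{\mathbf e}$. On an interval around $x_1$ we have $|\nu(x,0)|\le\frac12$, and there $\beta_x=V_{12}E$ with $E=\Phi_1^{-2}$. Let $\chi$ be a smooth bump function of integral one. We claim that
$$\int\chi(t-L)V_{12}E\,dt\to0\qquad\text{as }L\to\infty,$$
uniformly on this interval. For $n=3$ this is clear, since $V_{12}=4k^2-2q$. For $n=4$ we use $E_t=2(ik-q\nu)E$ and integrate by parts. The only delicate term is
$$\int q_{tt}\chi E\,dt=\int q\,\big((\chi'+2ik\chi)E\big)_t\,dt-\int q^2(\nu\chi E)_t\,dt,$$
and it tends to zero because $q$, $\nu$ and $\nu_t$ are bounded. So $\beta(x,\infty)$ is constant near $x_1$. Decay of a joint solution is therefore a locally constant property of $x$. ∎

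**Proposition 3.** *Under (2.3), $b\equiv0$ and $q$ is reflectionless.*

*Proof.* Let $\operatorname{Im}k\ge k_1$ and $\pm\operatorname{Im}k^3>0$. By Lemmas 1(c) and 2, a joint solution that decays in $t$ is proportional to $\Psi^\pm$ at $t=0$. By continuity, $\Psi^+$ and $\Psi^-$ are proportional far out on the ray $\arg k=\pi/3$. Hence $b$ vanishes there, and so identically.

The directions of $\Psi^\pm(0,k)$ now combine into one holomorphic map $\mathbb C\to\mathbb{CP}^1$. By Lemma 1(b), the ratio $\Psi_2/\Psi_1$ for $n=3$, or $\Psi_1/\Psi_2$ for $n=4$, is $O(k)$ at infinity. It is therefore rational. Write it in lowest terms, with a monic denominator of degree $N$. Let $\Psi$ be the joint solution whose value at $x=t=0$ is the corresponding polynomial vector. Then $\Psi$ is entire in $k$ and never zero, and
$$\Psi(x,0,k)=c^\pm(k)\Psi^\pm(x,k),\tag{2.5}$$
where $c^\pm\ne0$ and $c^\pm\sim k^N$ for $\pm\operatorname{Im}k^3\ge0$.

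For fixed $(x,t)$ the entire function $e^{-i\theta}\Psi$ is polynomially bounded in $k$. For $\operatorname{Im}k\ge k_1$ this follows from (2.4) and (2.5). For $\operatorname{Im}k\le k_1$ it follows from (2.5) and the Gronwall bound $C(1+|k|)^2e^{t|\operatorname{Im}k|}$ for the transfer matrix of the $t$-equation. So $e^{-i\theta}\Psi$ is a polynomial, of degree bounded independently of $(x,t)$. ∎

## 3 Absence of emergent solitons in the HTDT version of the KdV system

**Theorem 1.** *Let $n=3$. Every global solution of (2.1) with localised data is an $N$-soliton solution,*
$$q=2\partial_t^2\log\det\Big(\delta_{jl}+\frac{\sqrt{\gamma_j\gamma_l}\,E_jE_l}{\kappa_j+\kappa_l}\Big)_{j,l=1}^N,\qquad E_j=e^{-\kappa_jt+4\kappa_j^3x},\tag{3.1}$$
*with $N\ge0$, distinct $\kappa_j>0$ and $\gamma_j>0$.*

### 3.1 A bound for all global solutions

We first show that (2.3) holds automatically. The argument combines Pokhozhaev's test function method [10] with Kato's smoothing identity [16].

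**Lemma 4.** *Every global solution with localised data satisfies $\sup_x\int_0^\infty q^2dt<\infty$.*

*Proof.* All constants below are independent of $L\ge1$. Let
$$\phi=\chi(x/L^3)^2\,(1-t/2L)_+^6,$$
where $\chi\in C_c^\infty$ equals one on $[-2,2]$. Testing $q_x+(3q^2+q_{tt})_t=0$ against $\phi$ gives
$$3\iint q^2|\phi_t|=\iint q(\phi_x+\phi_{ttt})+\int\big[(3f_0^2+f_2)\phi-f_1\phi_t+f_0\phi_{tt}\big]_{t=0}\,dx .$$
The last integral is bounded. Moreover $(\phi_x+\phi_{ttt})^2\le CL^{-5}|\phi_t|$, and the support of $\phi$ has area $O(L^4)$. Young's inequality gives $\iint q^2|\phi_t|\le C$, and hence
$$\int_{|x|\le2L^3}Y(x)\,dx\le CL,\qquad Y(x)=\int_0^Lq^2\,dt.\tag{3.2}$$

Next put $s=1-t/L$, $y=\int_0^Lq^2s^3dt$ and $D=\int_0^Lq_t^2s^2dt$. The conservation law $(q^2)_x+(4q^3-3q_t^2+(q^2)_{tt})_t=0$ gives
$$y'=\frac9LD-\frac{12}L\int_0^Lq^3s^2dt-\frac6{L^3}Y+d(x),$$
where $d$ collects the boundary terms at $t=0$ and $\|d\|_{L^1}\le C$. Integrating $(q^2s^{5/2})_t$ and using Hölder's inequality, we find
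$$\sup_t q^2s^{5/2}\le2(yD)^{1/2}+\tfrac52(yY)^{1/2},\qquad \int_0^Lq^2s^{3/4}dt\le y^{1/4}Y^{3/4}.$$
Consequently
$$12\int_0^L|q|^3s^2dt\le Cy^{1/2}\big(D^{1/4}Y^{3/4}+Y\big)\le9D+C(1+y)^{2/3}Y,$$
and therefore
$$-\frac{d}{dx}(1+y)^{1/3}\le \frac CL\,Y+|d|.$$
By (3.2) there is $x_1\in[L^3,2L^3]$ with $y(x_1)\le Y(x_1)\le C$. Integrating backwards from $x_1$ and using (3.2) again gives $y(x)\le C$ for $|x|\le L^3$. Now let $L\to\infty$. ∎

### 3.2 Identification of the solitons

By Lemma 4 and Proposition 3 we have $\psi=e^{i\theta}P$, where $P$ is a scalar polynomial in $k$. By (2.5), $P$ is monic of degree $N$ at $t=0$. The equation $P_{tt}+2ikP_t+qP=0$ shows that this persists for all $t$, and that $q=-2i\partial_tp$, where $p$ is the coefficient of $k^{N-1}$.

Put $m(x,k)=(\psi_t/\psi)(x,0,k)$. For $\operatorname{Im}k\ge k_1$, Lemma 2 identifies $m$ with the Weyl-Titchmarsh function [15] of $-\partial_t^2-q(x,\cdot)$ on the half-line, at the spectral parameter $k^2$. By analytic continuation,
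$$\operatorname{Re}k\cdot\operatorname{Im}m(x,k)>0\qquad\text{for }\operatorname{Im}k>0,\ \operatorname{Re}k\ne0.\tag{3.3}$$
In particular, the rational function $m$ is real on the imaginary axis.

Since $U$ and $V$ are even in $k$, the determinant $W(k)=\det(\Psi(k),\Psi(-k))$ is independent of $x$ and $t$. It is an odd polynomial with leading term $-2i(-1)^Nk^{2N+1}$. We locate its zeros in three steps.

*No zeros with $k^3$ real, apart from a simple one at $k=0$.* Near the six rays, (2.5) and Lemma 1(a) give $W=-2ik\,c^+(k)c^+(-k)$.

*The other zeros are imaginary.* Let $W(k_j)=0$ with $\operatorname{Im}k_j>0$. Then $\Psi(k_j)$ is a constant multiple of $\Psi(-k_j)$. Hence $m(x,k_j)=m(x,-k_j)$, and by Lemma 1(a) this tends to $-ik_j$ at one end of the $x$-axis. This contradicts (3.3) unless $k_j=i\kappa_j$ with $\kappa_j>0$.

*They are simple.* As $x\to+\infty$ we have $m(x,k)\to ik$ uniformly near $-k_j$. So for large $x$ both $\psi(x,0,\pm k_j)$ are nonzero, and $\partial_km(x,-k_j)\to i$. By (3.3), $\partial_km(x,k_j)\in i[0,\infty)$. Thus, for large $x$,
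$$\partial_km(x,k_j)+\partial_km(x,-k_j)=i\Pi_j,\qquad \Pi_j>0.$$
As $W=\psi(k)\psi(-k)\,(m(-k)-m(k))$ at $t=0$, the zero is simple.

There are therefore exactly $N$ distinct numbers $\kappa_j$. Put $F=\psi/\prod_l(k+i\kappa_l)$ and $F_j=F(i\kappa_j)$. The $F_j$ are real, because $m$ and the Lax pair are real for imaginary $k$. Since $\psi(k_j)/\psi(-k_j)$ is constant, we can write
$$\operatorname{Res}_{k=-i\kappa_j}F=-i\gamma_jF_j$$
with constants $\gamma_j$. At $t=0$ we have $F(k)F(-k)(m(k)-m(-k))=2ik$. Letting $k\to k_j$ at a large $x$ gives $\gamma_j=2\kappa_j/(\Pi_jF_j^2)>0$.

Partial fractions now yield
$$F=e^{i\theta}\Big(1-\sum_l\frac{i\gamma_lE_lF_l}{k+i\kappa_l}\Big),$$
so that
$$F_j+\sum_l\frac{\gamma_lE_jE_l}{\kappa_j+\kappa_l}F_l=E_j,\qquad q=-2\partial_t\sum_l\gamma_lE_lF_l .$$
This is the linear system of Kay and Moses [17], whose solution is (3.1). Theorem 1 is proved. ∎

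### 3.3 Finite lifespan

Smooth solutions of (2.1) are unique. Indeed, the difference of two solutions, extended by zero to $t<0$, solves an equation $d_x+d_{ttt}+r_1d_t+r_0d=0$ with locally bounded coefficients. By the theorem of Saut and Scheurer [18], a solution of class $L^2_{\rm loc}$ in $x$ and $H^3_{\rm loc}$ in $t$ that vanishes on an open set vanishes on every segment $x=\text{const}$ meeting that set.

The *lifespan* $T^*$ is the supremum of those $T$ for which a solution exists on $\mathbb R\times[0,T)$. By uniqueness, $T^*=\infty$ implies that a global solution exists. For (3.1) with $N\ge1$ one has $q_t/q\to-2\min_j\kappa_j$ as $x\to-\infty$, so $f_1\not\equiv0$. We obtain the following.

**Corollary.** *All localised data other than those of (3.1) have $T^*<\infty$. This includes all nonzero localised data with $u_t(x,0)=0$. For the Gaussian data (1.2), $0<T^*<\infty$ for every $\sigma>0$.*

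The positivity of $T^*$ follows from the Cauchy-Kovalevskaya theorem, since the Gaussian is holomorphic and bounded in a strip.

## 4 Growth of disturbances in the HTDT version of the modified KdV system

For $n=4$, Proposition 3 already reads as follows.

**Theorem 2.** *A bounded global solution with localised data is reflectionless.*

So a localised profile can resolve into finitely many solitons and a bounded remainder only if it was exactly reflectionless from the start. For the Gaussian we can say what happens instead.

**Theorem 3.** *Let $n=4$ and $\sigma>0$. The problem (1.1), (1.2) has a unique global solution, which is real-analytic. For every compact set of points $x$ there are $c,C,t_0>0$ such that*
$$\frac{c\,t}{\sqrt{\log t}}\le\frac1t\int_0^tu(x,t')^2\,dt'\le\frac{C\,t}{\sqrt{\log t}},\qquad t\ge t_0.\tag{4.1}$$

Throughout this section $f_0=\epsilon e^{-x^2}$ with $\epsilon=\sigma^{1/3}/\sqrt6$, and $f_1=f_2=0$. We write
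$$K=K(t)=t^{1/2}(\log t)^{-1/4},$$
and must show that $\int_0^tq^2\,dt'$ is comparable to $tK^2$.

### 4.1 Spectral data of the Gaussian profile

The Gaussian dominates the exponential growth of the Volterra propagator. Hence $Z^\pm$ are entire in $x$ and $k$, and tend to $\mathbf e$ in any translate of the sectors $|\arg(\pm x)|\le\pi/8$.

With $w=f_0/k$ and the Pauli matrices $\sigma_j$, we have $V=-4ik^3(1-w^2/2)(\sigma_3-w\sigma_2)$ at $t=0$. The substitution $\Psi=e^{-i\varphi\sigma_1}\Upsilon$ with $\varphi=\frac12\arctan w$ gives
$$\Upsilon'=(-4ik^3p\,\sigma_3+i\varphi'\sigma_1)\Upsilon,\qquad p=\Big(1-\frac{w^2}2\Big)\sqrt{1+w^2},\qquad\varphi'=-\frac{xw}{1+w^2}.\tag{4.2}$$
Note that $p=1+O(w^4)$.

**Lemma 5.** *(a) For $x$ in compact subsets of $\mathbb C$, $Z^\pm=\mathbf e+O(1/k)$ as $k\to\infty$ with $-\frac\pi8\le\pm\arg k^3\le\frac{9\pi}8$.*

*(b) For large $k$ with $k^3$ real, $|b(k)|\le C\exp\big(-\frac83|k|^3\sqrt{\log|k|}\big)$.*

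*(c) As $\rho\to\infty$, $\ \log|b(\rho e^{2\pi i/3})|=-8\rho^3\big(\sqrt{\log\rho}+o(1)\big)$.*

*Proof of (a) and (b).* For (a), repeat the proof of Lemma 1(b) on the ray $x\pm se^{i\beta}$, $s\ge0$. Here $|\beta|\le\pi/8$ is chosen so that $\pm\operatorname{Im}(k^3e^{i\beta})\ge0$.

For (b), use the line $\operatorname{Im}x=\frac13\operatorname{sgn}(k^3)\sqrt{\log|k|}$. On it $|f_0|\le\epsilon|k|^{1/9}e^{-(\operatorname{Re}x)^2}$, so the $L^1$ norms of $k^3(p-1)$ and $\varphi'$ tend to zero. Hence $Z^\pm=\mathbf e+o(1)$ on this line, and $b=e^{8ik^3x}\det(Z^+,Z^-)$ gives the claim.

*Proof of (c).* This is a formula of Dykhne type [19]; Gaussian pulses were treated by that method in [20]. In our regime the turning points crowd together as $\rho\to\infty$, so we give a full proof.

*Step 1: the geometry.* Let $k=\rho e^{2\pi i/3}$, so that $k^3=\rho^3$. Put
$$\ell=\log(\rho/\epsilon),\qquad \xi=x^2+\ell+\frac{i\pi}6,\qquad z=-w^2=e^{-2\xi}.$$
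The binomial series gives
$$p=\Big(1+\frac z2\Big)\sqrt{1-z}=1-\sum_{j\ge2}c_jz^j,\qquad c_j>0,\quad\sum_j c_j=1 .$$
Let $\Omega=\{\operatorname{Im}x\ge0,\ |z|\le1\}$. This is the region between the real axis and the hyperbola
$$X(s)=i(\ell-i\vartheta)^{1/2},\qquad \vartheta=s-\pi/6,\quad s\in\mathbb R,$$
on which $z=e^{-2is}$. In $\Omega$ we have $|p|\le2$, and $\operatorname{Re}p>0$ except at the turning points $x_j=X(j\pi)$, $j\in\mathbb Z$.

Let $\zeta(x)=\int_0^xp\,dx'$ and $\zeta_0=\zeta(x_0)$. Since $|p-1|\le|z|^2$, we have $\zeta-x=O(\rho^{-4})$ on the real axis. Integration along vertical segments then gives
$$\zeta-x=O(\ell^{-1/2})\quad\text{in }\Omega.\tag{4.3}$$

*Step 2: the turning point $x_0$ is the lowest.* Put $J(s)=\operatorname{Im}(\zeta(X(s))-\zeta_0)$. We claim that for each fixed $s_0>0$ and large $\ell$,
$$J(s)\ge c\,\ell^{-3/2}\qquad\text{for }|s|\ge s_0.\tag{4.4}$$
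The function $\operatorname{Im}X$ increases with $|\vartheta|$, and equals $\sqrt\ell+\frac18+o(1)$ at $|\vartheta|=\ell^{3/4}$. So for $|s|\ge\ell^{3/4}$ the claim follows from (4.3).

For $|s|\le\ell^{3/4}$ we use the expansions
$$\operatorname{Im}X=\sqrt\ell+\frac{\vartheta^2}{8\ell^{3/2}}+O(\vartheta^2\ell^{-2}),\qquad X'=\frac1{2\sqrt\ell}+\frac{i\vartheta}{4\ell^{3/2}}+O(\vartheta^2\ell^{-5/2}),$$
together with $X''=O(\ell^{-3/2})$ and $X'''=O(\ell^{-5/2})$. Two integrations by parts give
$$\int_0^se^{-2ijs'}X'\,ds'=\Big[e^{-2ijs'}\Big(\frac{iX'}{2j}+\frac{X''}{4j^2}\Big)\Big]_0^s-\frac1{4j^2}\int_0^se^{-2ijs'}X'''\,ds'.$$
Summing over $j$ and using $|1-e^{-2ijs}|\le2j|\sin s|$, we obtain
$$J(s)=\frac{s(s-\pi/3)}{8\ell^{3/2}}+\frac1{4\sqrt\ell}\sum_j\frac{c_j}j(1-\cos2js)+O\Big(\frac{(1+|s|)|\sin s|}{\ell^{3/2}}\Big)+O\Big(\frac{1+s^2}{\ell^2}\Big).$$
The terms $j=2,3$ alone show that the sum is at least $c\sin^2s$. By Young's inequality it absorbs the first error term, so
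$$J(s)\ge c\,\ell^{-1/2}\sin^2s+\tfrac18\ell^{-3/2}s(s-\pi/3)-C\ell^{-2}(1+s^2).$$
The first term gives (4.4) for $s_0\le|s|\le\pi/2$. The second gives it for $|s|\ge\pi/2$, where $s(s-\pi/3)\ge s^2/3$.

*Step 3: two paths.* Near $x_0$ we have
$$\zeta-\zeta_0=-i(2\ell)^{-1/2}v^{3/2},\qquad v=\xi\,(1+O(\xi)+O(1/\ell)).$$
Here $v$ is a conformal coordinate on a disc $|v|\le r_0$, with $r_0$ small and independent of $\ell$. Put $\delta=\ell^{-2}$.

The level curve $\operatorname{Im}(\zeta-\zeta_0)=\delta$ has a branch in the sector $\pi/3<\arg v<\pi$. It meets $|v|=r_0$ near $\arg v=\pi/3$, at a point of $\Omega$ with $\operatorname{Re}x>\operatorname{Re}X(r_0/2)$. Continue it outwards by $dx/d\zeta=1/p$, with $\operatorname{Re}\zeta$ increasing. Then $\operatorname{Re}x$ increases as well. The curve cannot reach the real axis by (4.3), nor the hyperbola by (4.4) with $s_0=r_0/2$. So it runs to $+\infty$ inside $\Omega$, with $\operatorname{Im}x=\sqrt\ell+o(1)$.

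Let $\Gamma_+$ follow this curve from $+\infty$ to $\zeta=\zeta_0-\delta+i\delta$, and then descend to $\zeta=\zeta_0-\delta$, where $\arg v=\pi$. In the same way, let $\Gamma_-$ come from $-\infty$ through the sector $-\pi<\arg v<-\pi/3$ to $\zeta=\zeta_0+\delta+i\delta$, and descend to $\zeta=\zeta_0+\delta$, where $\arg v=-\pi$. The two paths end at the same point $x_*$, having passed on opposite sides of $x_0$. Along both, $\operatorname{Im}\zeta$ is non-increasing.

On the paths, $\zeta$ differs by at least $\delta$ from its value at each turning point, by (4.4). As $|p|\le2$ in $\Omega$, it follows that $|1-z|\ge c\delta$ and $|p|\ge c\delta^{1/2}$. The parts of the paths with $|\operatorname{Re}x|\le2\sqrt\ell$ therefore have length at most $\ell^C$. On the remaining parts $|w|\le e^{-(\operatorname{Re}x)^2/2}$. Hence, with $\nu_0=\varphi'/(8\rho^3p)$,
$$\int_{\Gamma_\pm}|\varphi'|\,|dx|\le\ell^C,\qquad \sup_{\Gamma_\pm}|\nu_0|+\int_{\Gamma_\pm}|\nu_0'|\,|dx|\le\ell^C\rho^{-3}.$$

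*Step 4: the determinant.* By (4.2), the ratio $\nu=\Upsilon_1/\Upsilon_2$ satisfies
$$(\nu-\nu_0)'=-8i\rho^3p\,(\nu-\nu_0)-\nu_0'-i\varphi'\nu^2.$$
For $\Psi^\pm$ it vanishes at the start of $\Gamma_\pm$. The integrating factor has modulus at most one, because $\operatorname{Im}\zeta$ does not increase. A continuity argument gives $|\nu|\le\ell^C\rho^{-3}$ along the path.

Now $\Upsilon_2'=(4i\rho^3p+i\varphi'\nu)\Upsilon_2$, and $\rho^3(\zeta-x)=O(1/\rho)$ at $\pm\infty$. Therefore
$$\Psi^\pm(x_*)=e^{4i\rho^3(\zeta_0\mp\delta)}e^{-i\varphi_\pm\sigma_1}(\mathbf e+o(1)),$$
where $\varphi_\pm$ is the value of $\varphi$ reached along $\Gamma_\pm$. One circuit around $x_0$ changes $\frac12\arctan w$ by $\pm\pi/2$. So $e^{i(\varphi_+-\varphi_-)\sigma_1}=\pm i\sigma_1$, and
$$|b|=e^{-8\rho^3\operatorname{Im}\zeta_0}(1+o(1)).$$
By (4.3), $\operatorname{Im}\zeta_0=\sqrt\ell+o(1)$, which proves (c). ∎

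### 4.2 Construction of the solution

From now on $x$ lies in a fixed compact set. For large $|k|$ define $m=-\Psi_1^\pm/\Psi_2^\pm$ in the sectors $\pm\operatorname{Im}k^3>0$. By Lemma 5(a), $m=O(1/k)$. Its jump across each of the six rays is $\pm b/(\Psi_2^+\Psi_2^-)$. Cauchy's formula therefore gives
$$m(k)=\int\frac{d\mu(k')}{k-k'}.$$
The complex measure $\mu$ is carried by a large fixed circle and by the parts of the six rays outside it. By Lemma 5(b), its density on the rays is $O\big(\exp(-2|k'|^3\sqrt{\log|k'|})\big)$, also for complex $x$. Hence
$$M(t):=\int e^{2t|k'|}\,d|\mu|(k')\le e^{CtK(t)},\qquad t\ge2.\tag{4.5}$$

In the spirit of Simon's $A$-amplitude [21], define
$$A(s)=-2i\int e^{-2ik's}\,d\mu(k').$$
This function is entire in $s$ and $x$. For a given $t$ write $\hat f(k)=\int_0^tf(r)e^{2ikr}dr$. Then
$$m(k)-\hat A(k)=\int\frac{e^{2i(k-k')t}}{k-k'}\,d\mu(k'),$$
so that
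$$|m(k)-\hat A(k)|\le M(t)\,e^{-2t\operatorname{Im}k}\tag{4.6}$$
when $k$ lies outside the circle, at distance at least one from the support of $\mu$.

We use the following standard fact [21]:

(L) *If $f$ is integrable with compact support and $\int f(r)e^{-2\kappa r}dr$ stays bounded as $\kappa\to+\infty$, then $f=0$ almost everywhere on $r<0$.*

For real $x$ the function $m(i\kappa)$ is real. So (4.6) and (L) show that $A$ is real on the positive axis.

Let $H=H_t$ be the self-adjoint operator on $L^2(0,t)$ with kernel $A(t-r-r')\mathbf 1_{r+r'<t}$, and let $A_t(r)=A(t-r)$. The next formulas are of the classical Marchenko type [14, 22].

**Lemma 6.** *Any solution with the Gaussian data on a rectangle $[x-d,x]\times[0,t]$ satisfies, at the point $x$,*
$$q(x,t)=A(t)-\langle A_t,H(1+H^2)^{-1}A_t\rangle,\qquad\int_0^tq^2\,dt'=\partial_t\log\det(1+H_t^2).\tag{4.7}$$

*Proof.* Let $G(t,k)$ be the transfer matrix of the $t$-equation at $x$. Then
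$$G=\begin{pmatrix}e^{-ikt}(1-\hat g(k))&e^{ikt}\hat h(-k)\\-e^{-ikt}\hat h(k)&e^{ikt}(1-\hat g(-k))\end{pmatrix},$$
where the continuous kernels solve the Volterra system
$$g(t,r)=\int_r^tq(s)h(s,r)\,ds,\qquad h(t,r)=q(t-r)-\int_0^rq(t-r+s)\,g(t-r+s,s)\,ds.$$
In particular $h(t,0)=q(t)$ and $g(t,0)=\int_0^tq^2$. The Hermitian part of $U+ik$ is $\operatorname{diag}(0,-2\operatorname{Im}k)$, so
$$\|e^{ikt}G\|\le1\qquad\text{for }\operatorname{Im}k\ge0.\tag{4.8}$$

Take $k=i\kappa$ with $\kappa\to+\infty$. On the rectangle,
$$U=\kappa\sigma_3+O(1),\qquad V=-4\kappa^3\sigma_3+O(\kappa^2).$$
So the cone $|\Psi_1|\le|\Psi_2|$ is preserved when $t$ decreases and when $x$ increases. Let $\Xi$ be the joint solution with $\Xi(x-d,t)=\mathbf e$. It lies in the cone on the whole rectangle, and $|\Xi(x,t)|\le Ce^{-\kappa t}|\Xi_2(x,0)|$.

At $t=0$, both $\Xi$ and $\Psi^-$ lie in the cone. Their second components grow by a factor of at least $e^{3\kappa^3d}$ between $x-d$ and $x$, while their determinant is constant. Hence
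$$-\Xi_1/\Xi_2=m+O(e^{-6\kappa^3d})\qquad\text{at }(x,0).$$
Together with (4.6) and (4.8), this shows that the vector
$$e^{-ikt}G\begin{pmatrix}-\hat A\\1\end{pmatrix}=\begin{pmatrix}\hat h(-k)-e^{-2ikt}\hat A(k)\,(1-\hat g(k))\\1-\hat g(-k)+e^{-2ikt}\hat A(k)\,\hat h(k)\end{pmatrix}\tag{4.9}$$
stays bounded as $\kappa\to+\infty$. Applying (L) to its two components gives
$$h=A_t-Hg,\qquad g=Hh.$$
Thus $h=(1+H^2)^{-1}A_t$. Evaluation at $r=0$ gives the first formula in (4.7), and also
$$\int_0^tq^2\,dt'=\langle A_t,(1+H^2)^{-1}A_t\rangle.$$
Finally, after extension by zero to $L^2(0,\infty)$, we have $H_t^2=\int_0^tA_s\otimes A_s\,ds$. So the last expression equals $\partial_t\log\det(1+H_t^2)$. ∎

Rescaling $(0,t)$ to $(0,1)$ turns $H$ into an entire function of $(x,t)$ with values in the Hilbert-Schmidt operators. For real $x$ and $t\ge0$ we have $1+H^2\ge1$. So the first formula in (4.7) defines a real-analytic function on $\mathbb R\times[0,\infty)$.

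By Lemma 6, this function agrees near $t=0$ with the local Cauchy-Kovalevskaya solution. By analyticity it solves (2.1) everywhere. Lemma 6 also gives uniqueness. It remains to prove (4.1).

### 4.3 The upper bound

Let $A^+$ be the part of $A$ that comes from $\operatorname{Im}k'>0$. It is entire, with $|A^+(s)|\le2M(|s|)$. Moreover $A^+$ is bounded on $s\le0$, and $A-A^+$ is bounded on $s\ge0$. Hence $A\mathbf 1_{s>0}-A^+$ is bounded on the real line.

By Cauchy's estimates, the first $N$ terms of the Taylor series of $A^+$ approximate it on $|s|\le t$ with error at most $4M(2t)2^{-N}$. By (4.5), this is at most one for some $N\le CtK$.

A polynomial of degree below $N$ in $t-r-r'$ is a kernel of rank at most $N$. So $H$ is the sum of an operator of rank at most $N$ and an operator $H'$ with a uniformly bounded kernel. The singular values obey $s_{N+j}(H)\le s_j(H')$, and $\|H\|\le2tM(t)$. Therefore
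$$\log\det(1+H_t^2)\le N\log(1+\|H\|^2)+\|H'\|_{\rm HS}^2\le Ct^2K^2 .$$
By (4.7) and the monotonicity of $\int_0^tq^2$ in $t$,
$$\int_0^tq^2\,dt'\le t^{-1}\log\det(1+H_{2t}^2)\le CtK^2.$$

### 4.4 The lower bound

Let $(a_1,a_2)$ be the first row of $e^{ikt}G$. By (4.8), both entries are bounded by one in the upper half-plane. Since $a_1=1-\hat g$,
$$\log|a_1(i\kappa)|=-\frac1{2\kappa}\int_0^tq^2\,dt'+o(1/\kappa),\qquad\kappa\to\infty.\tag{4.10}$$
We show that $a_1$ is exponentially small on a segment of length comparable to $K$.

The first component of (4.9) is $e^{-2ikt}(a_2-a_1\hat A)$. By the proof of Lemma 6, it is the transform of a function supported in $r\ge0$. In the upper half-plane it is therefore bounded by its supremum on the real axis, which is at most $1+2tM(t)$. With (4.5) and (4.6) we obtain
$$|a_2-a_1m|\le e^{-2t\operatorname{Im}k+CtK}\tag{4.11}$$
for those $k$ in the upper half-plane to which (4.6) applies.

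Consider the entire functions $F^\pm=a_1Z_1^\pm+a_2Z_2^\pm$. By Lemma 5(a) they are bounded, uniformly in $t$, in the sectors
$$\Sigma^+:\ \tfrac{5\pi}8\le\arg k\le\pi,\qquad\qquad\Sigma^-:\ \tfrac\pi3\le\arg k\le\tfrac{17\pi}{24}.$$
Both sectors contain the ray $\arg k=2\pi/3$ in their interior. Both have opening $3\pi/8$, and what matters below is that this exceeds $\pi/3$.

Let $R=C_1K$, with $C_1$ a large constant. Take the arcs of the circle $|k|=R$ given by $|\arg k-5\pi/6|\le\pi/24$ for $F^+$, and by $|\arg k-\pi/2|\le\pi/24$ for $F^-$. On them $\operatorname{Im}k\ge R/3$ and $F^\pm=(a_2-a_1m)Z_2^\pm$. So (4.11) gives $|F^\pm|\le e^{-tR/2}$ there.

The map $k\mapsto(k/R)^{8/3}$ takes $\Sigma^\pm\cap\{|k|<R\}$ to a half-disc. Hence the harmonic measure of each arc, seen from $\rho e^{2\pi i/3}$ with $\rho\le R/2$, is at least $c(\rho/R)^{8/3}$. The two-constants theorem [23] gives
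$$\log|F^\pm(\rho e^{2\pi i/3})|\le C-c_1tR\,(\rho/R)^{8/3}.$$

On this ray $|e^{8ik^3x}|=1$, and
$$a_1\,b\,e^{-8ik^3x}=F^+Z_2^--F^-Z_2^+ .$$
Fix a small $\lambda>0$, and let $I$ be the segment $\lambda R\le\rho\le2\lambda R$ of the ray. For large $t$, Lemma 5(c) now gives on $I$
$$\log|a_1|\le C-c_1\lambda^{8/3}\,tR+72\lambda^3R^3\sqrt{\log R}.$$
By the definition of $K$ we have $R^2\sqrt{\log R}\le C_2t$. Since $8/3<3$, we can choose $\lambda$ independently of $t$ so that
$$\log|a_1|\le-c_2tR\quad\text{on }I$$
for all large $t$.

Finally we apply the two-constants theorem in the upper half-plane slit along $I$. By scaling, the harmonic measure of $I$ seen from $i\kappa$ is asymptotic to $c_3\lambda R/\kappa$ as $\kappa\to\infty$, with an absolute constant $c_3>0$. Comparison with (4.10) yields
$$\int_0^tq^2\,dt'\ge2c_2c_3\lambda\,tR^2\ge c\,tK^2 .$$
Undoing the rescaling of section 2 changes only the constants. This proves Theorem 3. ∎

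## 5 Conclusions

Solitons do not emerge from localised disturbances in either of the two integrable HTDT. The reason is that two of the six spectral rays lie in the upper half-plane. Any reflection on them is amplified exponentially in time, and analyticity ties them to the other four rays.

In the KdV theory the amplification is fatal unless the data are exactly those of an $N$-soliton solution. The singularities seen numerically in [7] are thus the rule for every $\sigma$, and the two-soliton window found there cannot be realised by a global solution.

In the modified KdV theory the Gaussian solution is finite at each time, so it is benign in the sense of [5]. Contrary to the expectation in [7], it is unbounded at every point, with root mean square amplitude of order $t^{1/2}(\log t)^{-1/4}$. This rate comes from balancing the amplification $e^{ct|k|}$ against the decay $e^{-8|k|^3\sqrt{\log|k|}}$ of $b$.

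Several questions remain open. We have not computed the lifespan in the KdV theory as a function of $\sigma$. Nor have we shown that the ratio of the mean square amplitude to $t/\sqrt{\log t}$ converges. The speed at which the oscillations spread in $x$, asked for in [7], would require a version of section 4 that is uniform in $x$. The nonintegrable cases $n>4$ lie outside our methods.
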